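\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\Mmax}{\mathcal{M}_{\max}}

\begin{document}
\title[Greedy sequences and maximising measures]{Greedy sequences and Lyapunov-maximising measures for weighted shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~D.~Morris proved that a generic pair of weighted shift operators has a unique Lyapunov-maximising measure, that every strictly ergodic measure is the unique maximising measure for an open set of pairs, and that maximising measures need not be determined by their supports. We deduce all three theorems from one inequality, which is proved by counting the disagreements between two words. The inequality shows that, for a dense set of pairs, the masses which a maximising measure gives to cylinders are subgradients of the logarithm of the joint spectral radius. Neither joinings nor any pointwise ergodic theorem is needed.
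\end{abstract}
\maketitle

\section{Introduction and principal results}

Let $L_0$ and $L_1$ be bounded invertible operators on a Hilbert space. The fastest rate at which their products can grow is the \emph{joint spectral radius}
\[\varrho(L_0,L_1):=\lim_{n\to\infty}\ \max_{x_0,\ldots,x_{n-1}\in\{0,1\}}\left\|L_{x_{n-1}}\cdots L_{x_0}\right\|^{\frac1n}.\]
J.~Lagarias and Y.~Wang \cite{LaWa95} and L.~Gurvits \cite{Gu95} asked whether, for matrices, some periodic product always achieves this rate. T.~Bousch and J.~Mairesse \cite{BoMa02} showed that the answer is no, and one is led to consider invariant measures in place of periodic sequences. Write $\sigma$ for the left shift on $\Sigma_2:=\{0,1\}^{\Z}$, and $\Ms$ for the set of $\sigma$-invariant Borel probability measures, which is compact and metrisable in the weak-* topology. We call $\mu\in\Ms$ \emph{maximising} for $(L_0,L_1)$ if
\[\lim_{n\to\infty}\frac1n\int\log\left\|L_{x_{n-1}}\cdots L_{x_0}\right\|d\mu(x)=\log\varrho(L_0,L_1).\]
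For matrices, the maximising measures are exactly the invariant measures carried by a certain closed invariant set \cite[Theorem 2.3]{Mo13}.

Building on an example of Gurvits \cite[Theorem A.1]{Gu95}, I.~D.~Morris \cite{Mo19} studied these measures for weighted shifts. Fix a real Hilbert space with orthonormal basis $(e_i)_{i\in\Z}$. Let $\mathcal{W}$ be the set of pairs $(L_0,L_1)$ of the form $L_ae_i=\alpha_{a,i}e_{i+1}$, where the weights $\alpha_{a,i}$ are positive, bounded, and bounded away from zero. Give $\mathcal{W}$ the operator norm topology. The purpose of this note is to give short proofs of the three principal results of \cite{Mo19}, namely Theorems 1.3--1.5 of that paper.

\begin{theorem}[Morris]\label{th:strictly}
Suppose that the support of $\mu\in\Ms$ carries no other invariant probability measure. Then $\mu$ is the only maximising measure of every pair in some nonempty open subset of $\mathcal{W}$.
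\end{theorem}

Such measures exist with any given entropy in $[0,\log2)$ (see \cite{Gr73}), so each of these values is the entropy of a unique maximising measure. The central result is the following.

\begin{theorem}[Morris]\label{th:unique}
The pairs with exactly one maximising measure form a dense $G_\delta$ subset of $\mathcal{W}$.
\end{theorem}

The third result shows that the description of maximising measures by their supports does not extend from matrices to operators.

\begin{theorem}[Morris]\label{th:support}
There is an explicit pair in $\mathcal{W}$ for which one ergodic measure is maximising while another ergodic measure with the same support is not.
\end{theorem}

In classical ergodic optimisation, generic uniqueness is proved by adding a small multiple of a test function $f$ to the potential \cite{CoLoTh01,Je06}. For continuous matrix cocycles one can multiply the cocycle by $e^{tf}$ instead \cite{LiTi21}. This is not possible within $\mathcal{W}$, because the operator applied at each step may depend on only one symbol of $x$. In \cite[\S7]{Mo19} the obstacle is overcome by selecting a typical point of a maximising measure, using the Birkhoff and subadditive ergodic theorems, and building a perturbation along a rapidly growing sequence of possibly overlapping intervals. Theorems \ref{th:strictly} and \ref{th:support} are proved there by a separate method, based on joinings and the Ornstein $\overline d$-metric.

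Our approach is to evaluate the test function not at $x$, but along the \emph{greedy sequence} $z$, which records the larger of the two weights at each site. That is, we multiply both weights at the site $i$ by $e^{tf(\sigma^iz)}$. This perturbation stays within $\mathcal{W}$. If the two weights at each site are uniformly separated, which an arbitrarily small perturbation ensures, then every disagreement between $x$ and $z$ costs a definite amount of growth. For small $t$ this cost pays for the error made in replacing $x$ by $z$. The resulting inequality, Lemma \ref{le:key}, replaces both of the methods just described.

Uniformly greedy sequences, and the cost of a disagreement, already appear in \cite[\S4]{Mo19}, although they play no part in the proof of generic uniqueness given there. They are used to obtain an auxiliary $\overline d$-estimate \cite[Theorem 4.1]{Mo19}, which we neither need nor reprove. Our Baire category scheme is the usual one \cite{CoLoTh01,Je06,Mo19}. The step from differentiability of a convex function to uniqueness is also well known in the classical setting: see \cite{Mo21} and \cite{JLLZ}, the latter of which traces it to J.-P.~Conze and Y.~Guivarc'h. What is new here is Lemma \ref{le:key} and its use on a dense set of pairs.

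We set up notation in \S\ref{se:weights} and prove two lemmas in \S\ref{se:lemmas}. The theorems are proved in \S\S\ref{se:strictly}--\ref{se:unique}, and these three sections are independent of one another.

\section{Reduction to sequences of weights}\label{se:weights}

As in \cite{Mo19} we work with the logarithms of the weights. Let $\ell_\infty$ be the Banach space of bounded functions $\phi\colon\{0,1\}\times\Z\to\mathbb{R}$ with the supremum norm $|\phi|_\infty$, and put $L^\phi_ae_i:=e^{\phi(a,i)}e_{i+1}$. The norm of a weighted shift is the supremum of the moduli of its weights, and $\exp$ and $\log$ are Lipschitz on compact subintervals of their domains. Hence $\phi\mapsto(L_0^\phi,L_1^\phi)$ is a homeomorphism from $\ell_\infty$ onto $\mathcal{W}$, and we identify the two spaces.

A product of $n$ of these operators sends each $e_k$ to a multiple of $e_{k+n}$, so
\[F_n^\phi(x):=\log\left\|L^\phi_{x_{n-1}}\cdots L^\phi_{x_0}\right\|=\sup_{k\in\Z}\sum_{i=0}^{n-1}\phi(x_i,k+i).\]
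For $\mu\in\Ms$ define
\[\beta(\phi):=\log\varrho(L_0^\phi,L_1^\phi)=\lim_{n\to\infty}\frac1n\max F_n^\phi,\qquad \Lambda(\phi,\mu):=\lim_{n\to\infty}\frac1n\int F_n^\phi\,d\mu.\]
By subadditivity both limits exist and equal the corresponding infima over $n\geq1$. Since $\Lambda(\phi,\mu)\leq\beta(\phi)$, the set of maximising measures is
\begin{equation}\label{eq:max}
\Mmax(\phi)=\left\{\mu\in\Ms\colon \int F_n^\phi\,d\mu\geq n\beta(\phi)\text{ for all }n\geq1\right\}.
\end{equation}
Each map $\phi\mapsto\frac1n\max F_n^\phi$ is a supremum of linear functionals of norm one. Therefore $\beta$ is convex, subadditive and $1$-Lipschitz.

For a word $\omega=\omega_0\cdots\omega_{N-1}$, let $[\omega]$ be the cylinder $\{x\colon x_0\cdots x_{N-1}=\omega\}$ and let $\chi_\omega$ be its indicator function. An invariant measure is determined by the countably many numbers $\mu([\omega])$, each of which depends continuously on $\mu$.

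Given $\delta\geq0$, we say that $z\in\Sigma_2$ is \emph{$\delta$-greedy} for $\phi$ if
\[\phi(z_i,i)\geq\phi(1-z_i,i)+\delta\qquad\text{for all }i\in\Z.\]
Every $\phi$ has a $0$-greedy sequence. The perturbations that we shall use are multiples of
\[\psi_{z,\omega}(a,i):=\chi_\omega(\sigma^iz).\]
This function does not depend on $a$, so adding a multiple of it to $\phi$ does not affect which sequences are $\delta$-greedy.

\section{Two basic observations}\label{se:lemmas}

The first lemma is standard (compare \cite[\S2 and Lemma 3.3]{Mo19}). We include a direct proof.

\begin{lemma}\label{le:basic}
The set $\Mmax(\phi)$ is nonempty for every $\phi\in\ell_\infty$, and the graph $\{(\phi,\mu)\colon\mu\in\Mmax(\phi)\}$ is closed in $\ell_\infty\times\Ms$.
\end{lemma}

\begin{proof}
The function $F_n^\phi$ is constant on each cylinder of length $n$, and its value there is continuous in $\phi$. So $\int F_n^\phi\,d\mu$ is continuous in $(\phi,\mu)$, and the graph is closed by \eqref{eq:max}.

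Let $z$ be $0$-greedy for $\phi$ and put $g(i):=\phi(z_i,i)=\max_a\phi(a,i)$. Since $\max F_n^\phi\geq n\beta(\phi)$, there is an integer $k_n$ with $\sum_{i=0}^{n-1}g(k_n+i)\geq n\beta(\phi)-1$. Let $\mu_n$ be the average of the point masses at $\sigma^{k_n+i}z$ for $0\leq i<n$. As $F_m^\phi(\sigma^jz)\geq\sum_{r=0}^{m-1}g(j+r)$ for every $j$, we have
\[\frac1m\int F_m^\phi\,d\mu_n\geq\frac1{mn}\sum_{r=0}^{m-1}\sum_{i=0}^{n-1}g(k_n+r+i)\geq\beta(\phi)-\frac{1+2m|\phi|_\infty}{n}.\]
Any accumulation point of $(\mu_n)$ is invariant, and is therefore maximising by \eqref{eq:max}.
\end{proof}

The second lemma is the inequality on which all three theorems rest.

\begin{lemma}\label{le:key}
Let $z$ be $\delta$-greedy for $\phi$ with $\delta>0$, let $\omega$ be a word of length $N$, and let $\mu\in\Mmax(\phi)$. Then
\[\beta(\phi)+t\mu([\omega])\leq\beta(\phi+t\psi_{z,\omega})\qquad\text{whenever }|t|\leq\delta/N.\]
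\end{lemma}

\begin{proof}
Write $\psi:=\psi_{z,\omega}$. Fix $x\in\Sigma_2$, $k\in\Z$ and $n\geq1$. Put $y:=\sigma^kz$, and let $D$ be the number of positions $0\leq i<n$ at which $x_i\neq y_i$. Since $z$ is $\delta$-greedy,
\begin{equation}\label{eq:cost}
\sum_{i=0}^{n-1}\phi(x_i,k+i)\leq\sum_{i=0}^{n-1}\phi(y_i,k+i)-\delta D.
\end{equation}
If $0\leq i<n$ and $\chi_\omega(\sigma^ix)\neq\chi_\omega(\sigma^iy)$, then the interval $\{i,\ldots,i+N-1\}$ contains either one of these $D$ positions or the integer $n$. This can happen for at most $N(D+1)$ values of $i$. As $\chi_\omega(\sigma^iy)=\psi(y_i,k+i)$ and $|t|N\leq\delta$, it follows that
\begin{equation}\label{eq:gain}
t\sum_{i=0}^{n-1}\chi_\omega(\sigma^ix)\leq\sum_{i=0}^{n-1}t\psi(y_i,k+i)+\delta(D+1).
\end{equation}
When we add \eqref{eq:cost} and \eqref{eq:gain} the terms in $D$ cancel, and the right-hand side is at most $\max F_n^{\phi+t\psi}+\delta$. Taking the supremum over $k$ gives
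\[F_n^\phi(x)+t\sum_{i=0}^{n-1}\chi_\omega(\sigma^ix)\leq\max F_n^{\phi+t\psi}+\delta.\]
Now integrate with respect to $\mu$, divide by $n$, and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:strictly}}\label{se:strictly}

Choose $z$ in the support of $\mu$, and let
\[\mathcal{U}:=\left\{\phi\in\ell_\infty\colon\inf_{i\in\Z}\big(\phi(z_i,i)-\phi(1-z_i,i)\big)>0\right\}.\]
This set is open and nonempty. In a uniquely ergodic system the Birkhoff averages of a continuous function converge uniformly to its integral \cite[Theorem 6.19]{Wa82}. Hence, for every word $\omega$ and every real $t$,
\[\beta(t\psi_{z,\omega})=\lim_{n\to\infty}\left(\sup_{k\in\Z}\frac tn\sum_{i=0}^{n-1}\chi_\omega(\sigma^{k+i}z)\right)=t\mu([\omega]).\]
Let $\phi\in\mathcal{U}$ and $\nu\in\Mmax(\phi)$. By Lemma \ref{le:key} and the subadditivity of $\beta$,
\[t\nu([\omega])\leq\beta(\phi+t\psi_{z,\omega})-\beta(\phi)\leq t\mu([\omega])\]
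for all small $t$ of either sign. Thus $\nu([\omega])=\mu([\omega])$ for every $\omega$, and so $\nu=\mu$. Since $\Mmax(\phi)$ is nonempty, it equals $\{\mu\}$.\qed

\section{Proof of Theorem \ref{th:support}}\label{se:support}

We use the same example as \cite{Mo19}. It is built on J.~Oxtoby's minimal subshift which is not uniquely ergodic \cite{Ox52}, and we first recall a version of that construction. Put $q_0:=1$, and for $j\geq1$ let
\[q_j:=2^{j+3}q_{j-1},\qquad E_j:=\{-q_{j-1},\ldots,q_{j-1}-1\}+q_j\Z.\]
Given $i\in\Z$, let $j$ be least such that $i\in E_j$, and let $z_i\in\{0,1\}$ be the parity of $j$. Then $z$ is constant on $i+q_j\Z$. So every block of $z$ recurs periodically, and the orbit closure $Z$ of $z$ is minimal.

The interval $\{0,\ldots,q_j-1\}$ lies in $E_{j+1}$, and the sets $E_1,\ldots,E_j$ cover a proportion at most $\sum_{r\geq1}2^{-r-2}=\frac14$ of it. The frequency of ones in $z_0\cdots z_{q_j-1}$ is therefore at least $\frac34$ for even $j$ and at most $\frac14$ for odd $j$. Let $\mathcal{M}_Z$ be the compact convex set of invariant probability measures on $Z$. Passing to limits of empirical measures, we see that the mass of $[1]$ has maximum at least $\frac34$ and minimum at most $\frac14$ on $\mathcal{M}_Z$. Choose extreme points $\mu$ and $\nu$ of $\mathcal{M}_Z$ which attain the maximum and the minimum respectively. Both are ergodic, and by minimality both have support $Z$.

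Define $\phi(z_i,i):=1+z_i$ and $\phi(1-z_i,i):=0$, so that $z$ is $1$-greedy for $\phi$. Every block of a point $x\in Z$ occurs in $z$, and $\phi(a,i)\leq1+a$ for all $a$ and $i$. Hence $F_n^\phi(x)=n+\sum_{i=0}^{n-1}x_i$ for $x\in Z$, and so
\begin{equation}\label{eq:onZ}
\Lambda(\phi,\eta)=1+\eta([1])\qquad\text{for all }\eta\in\mathcal{M}_Z.
\end{equation}
Now take $\eta\in\Mmax(\phi)$. If the word $\omega$ does not occur in $z$ then $\psi_{z,\omega}=0$, and Lemma \ref{le:key} with $t>0$ gives $\eta([\omega])=0$. Thus $\eta\in\mathcal{M}_Z$, and by \eqref{eq:onZ}
\[\beta(\phi)=\Lambda(\phi,\eta)\leq\Lambda(\phi,\mu),\qquad\Lambda(\phi,\nu)<\Lambda(\phi,\mu).\]
So $\mu$ is maximising and $\nu$ is not.\qed

\section{Proof of Theorem \ref{th:unique}}\label{se:unique}

For a word $\omega$ and an integer $m\geq1$, let
\[\mathcal{C}_{\omega,m}:=\left\{\phi\in\ell_\infty\colon\mu([\omega])-\nu([\omega])\geq\tfrac1m\text{ for some }\mu,\nu\in\Mmax(\phi)\right\}.\]
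By Lemma \ref{le:basic} and the compactness of $\Ms$, each of these countably many sets is closed, and $\phi$ has exactly one maximising measure if and only if it belongs to none of them. By Baire's theorem it remains to show that each $\mathcal{C}_{\omega,m}$ has empty interior.

Let $\phi\in\ell_\infty$ and $\delta>0$, and let $z$ be $0$-greedy for $\phi$. Define $\phi_0$ by adding $\delta$ to each of the values $\phi(z_i,i)$, and put $\phi_s:=\phi_0+s\psi_{z,\omega}$. Then $z$ is $\delta$-greedy for every $\phi_s$. The function $p(s):=\beta(\phi_s)$ is convex, so it is differentiable at some $s\in(0,\delta)$. If $\mu\in\Mmax(\phi_s)$, then Lemma \ref{le:key} gives
\[p(s)+t\mu([\omega])\leq p(s+t)\]
for all small $t$ of either sign, and therefore $\mu([\omega])=p'(s)$. All maximising measures of $\phi_s$ thus give the same mass to $[\omega]$, so $\phi_s\notin\mathcal{C}_{\omega,m}$. Since $|\phi_s-\phi|_\infty\leq2\delta$ and $\delta$ was arbitrary, the theorem follows.\qed

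\begin{thebibliography}{99}

\bibitem{BoMa02} T.~Bousch and J.~Mairesse, \emph{Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture}, J. Amer. Math. Soc. 15 (2002), 77--111.

\bibitem{CoLoTh01} G.~Contreras, A.~O.~Lopes and Ph.~Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems 21 (2001), 1379--1409.

\bibitem{Gr73} C.~Grillenberger, \emph{Constructions of strictly ergodic systems. I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 25 (1973), 323--334.

\bibitem{Gu95} L.~Gurvits, \emph{Stability of discrete linear inclusion}, Linear Algebra Appl. 231 (1995), 47--85.

\bibitem{Je06} O.~Jenkinson, \emph{Ergodic optimization}, Discrete Contin. Dyn. Syst. 15 (2006), 197--224.

\bibitem{JLLZ} O.~Jenkinson, X.~Li, Y.~Liao and Y.~Zhang, \emph{Typical uniqueness in ergodic optimization}, Nonlinearity, doi:10.1088/1361-6544/ae6e13; arXiv:2506.01518.

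\bibitem{LaWa95} J.~C.~Lagarias and Y.~Wang, \emph{The finiteness conjecture for the generalized spectral radius of a set of matrices}, Linear Algebra Appl. 214 (1995), 17--42.

\bibitem{LiTi21} W.~Lin and X.~Tian, \emph{Uniqueness of ergodic optimization of top Lyapunov exponent for typical matrix cocycles}, arXiv:2112.12451.

\bibitem{Mo13} I.~D.~Morris, \emph{Mather sets for sequences of matrices and applications to the study of joint spectral radii}, Proc. London Math. Soc. 107 (2013), 121--150.

\bibitem{Mo19} I.~D.~Morris, \emph{Lyapunov-maximizing measures for pairs of weighted shift operators}, Ergodic Theory Dynam. Systems 39 (2019). Section and theorem numbers refer to arXiv:1510.00162.

\bibitem{Mo21} I.~D.~Morris, \emph{Prevalent uniqueness in ergodic optimisation}, Proc. Amer. Math. Soc. 149 (2021), 1631--1639.

\bibitem{Ox52} J.~C.~Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. 58 (1952), 116--136.

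\bibitem{Wa82} P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}
\end{document}
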